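\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=2pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pt}{\mathrm{pt}}

\title{Knotted tori with aspherical complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the standard \(n\)-sphere contains a smoothly knotted
\((n-2)\)-torus with aspherical complement whenever \(n\ge3\) and
\(n\not\equiv2\pmod4\). This answers two questions of Martelli. In
dimension four we fill four cusps of Ivan\v si\'c's link complement
along slopes that leave the ambient sphere unchanged, and obtain
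infinitely many tori whose complements are nonpositively curved. In
higher dimensions we assemble the exterior from products of surfaces
and from bundles over the circle. The integral monodromy of the bundles
controls the homology, and a sequence of clasps makes a single meridian
normally generate the fundamental group. In the excluded dimensions, an
example with incompressible boundary would contradict the
Hopf--Thurston sign conjecture.
\end{abstract}

\section{Torus complements and the main result}\label{sec:main}

Martelli raises two questions in his study of a hyperbolic link of five
tori in the \(4\)-sphere~\cite[Questions~2 and~6]{Martelli}. Is there a
single knotted torus in \(S^4\) with aspherical complement? Is there,
for some \(n>4\), a link of \((n-2)\)-tori in \(S^n\) with aspherical
complement? We answer both with connected examples. We work in the
smooth category, and \(S^n\) and \(T^{n-2}\) carry their standard
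structures. A subspace is \emph{incompressible} if each of its
components is \(\pi_1\)-injective.

\begin{theorem}\label{thm:main}
Let \(n\ge3\) and \(n\not\equiv2\pmod4\). There is an embedding
\(T^{n-2}\subset S^n\) whose exterior is aspherical and has
incompressible boundary.
\end{theorem}

\begin{theorem}\label{thm:four}
There are infinitely many tori in \(S^4\), with pairwise non-isomorphic
groups, whose complements carry complete metrics of finite volume and
nonpositive sectional curvature. The end of each complement is an
incompressible hyperbolic cusp.
\end{theorem}

The Hopf--Thurston conjecture predicts that \((-1)^m\chi\ge0\) for a
closed aspherical \(2m\)-manifold; see~\cite{Lueck}.

\begin{corollary}[Links of tori]\label{cor:links}
Let \(n\ge3\), and consider links of \((n-2)\)-tori in \(S^n\) whose
exteriors are aspherical with incompressible boundary. If
\(n\not\equiv2\pmod4\), they exist with any positive number of
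components. If \(n\equiv2\pmod4\), the existence of one would disprove
the Hopf--Thurston conjecture in dimension \(n\).
\end{corollary}

\begin{proof}
Take parallel copies of the torus in Theorem~\ref{thm:main}. This
enlarges its exterior by the product of \(T^{n-2}\) with a planar
surface, glued along an incompressible boundary component. If \(n\) is
even, the exterior of a link of tori has Euler characteristic \(2\).
Its double is then closed and aspherical with \(\chi=4\), which has the
wrong sign when \(n/2\) is odd.
\end{proof}

\paragraph{Proof strategy.}
We build the exterior first and recognize the ambient manifold
afterwards. The aim is a decomposition
\begin{equation}\label{eq:goal}
 Z=Y\cup_{\partial Y}(T^{n-2}\times D^2),\qquad
 Y\ \text{aspherical},\qquad Z\cong S^n .
\end{equation}
For \(n=4\), the manifold \(Z\) is obtained from \(S^4\) by four torus
surgeries. Each surgery is an even power of a sphere twist and can be
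undone (Section~\ref{sec:four}).

For \(n\ge5\) it suffices to make \(Z\) a homotopy sphere.
Section~\ref{sec:blocks} gives two ways of producing aspherical
exteriors of codimension-two submanifolds. Section~\ref{sec:fill}
removes unwanted components by replacing their neighbourhoods with
fibred manifolds of the same homology. These replacements enlarge the
fundamental group. Section~\ref{sec:kill} arranges that the whole group
is nevertheless killed by the meridian of one remaining component, and
then converts that component into a torus. Section~\ref{sec:proof}
supplies the manifolds to which these operations apply.

\paragraph{Relation to earlier work.}
Classical knot complements are aspherical~\cite{Papa}. For \(n\ge4\),
the complement of an \((n-2)\)-sphere in \(S^n\) can be aspherical only
if its group is \(\Z\)~\cite{DV}. Ivan\v si\'c found five tori in
\(S^4\) with hyperbolic complement~\cite{Iv04,Iv12}, and further links
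of tori and Klein bottles appear in~\cite{IRT}. Ratcliffe and Tschantz
filled all five cusps to obtain aspherical homology
\(4\)-spheres~\cite{RT}, following the rational examples of
Luo~\cite{Luo}. We know of no earlier example answering either of
Martelli's questions.

Our use of integral monodromy follows Faber and Murphy~\cite{FM}. They split a homotopy
sphere along the boundary of a codimension-two neighbourhood, show that
the exterior fibres over the circle, and use its integral monodromy and
Gompf's results~\cite{Gompf} to see that every filling is standard. We
use a similar splitting with a prescribed exterior. Fibred pieces
satisfying the Cappell--Shaneson condition
\(\det(A-I)=\pm1\)~\cite{CS} become the means of controlling homology.
Several of the individual operations also have precedents.
Lemma~\ref{lem:even} adapts Gompf's proof of~\cite[Lemma~2.2]{Gompf} to
an untwisted disc, and reflects Iwase's description of Gluck twists as
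torus surgeries~\cite{Iwase}. Lemma~\ref{lem:push} is a form of the
inductive step in Gromov's hyperbolization~\cite{DJ}.
Lemma~\ref{lem:clasp} generalizes Bing doubling. Our fillings generalize
knot surgery~\cite{FS98}, and the cyclic pattern in
Lemma~\ref{lem:base} was suggested by the pinwheels of Fintushel and
Stern~\cite{FS11}.

We do not settle the dimensions \(n\equiv2\pmod4\), and we do not
produce a single torus with \emph{hyperbolic} complement.

\section{A one-cusped filling in the standard \texorpdfstring{\(4\)}{4}-sphere}
\label{sec:four}

\subsection{The link and four compressing discs}

We use the following properties of Ivan\v si\'c's link
\(L=T_1\cup\dots\cup T_5\subset S^4\). They are
\cite[Theorem~1(2),(3),(5)]{Martelli} and the description of the
equatorial slice that precedes that theorem.
\begin{enumerate}[label=(L\arabic*)]
\item The complement of \(L\) is hyperbolic of finite volume, with five
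toral cusps.
\item The isometries of \(S^4\) preserving \(L\) act transitively on
its components.
\item One component lies in the equator and divides it into two solid
tori. Each solid torus meets two of the other components, in four
circles that form a closed chain running around it.
\item The group \(\pi_1(S^4\setminus L)\) is generated by meridians
\(a,b,c,d,e\) of \(T_1,\dots,T_5\). Its relators are \([a,[c,d]]\),
\([a,[b^{-1},e^{-1}]]\) and their images under cyclic permutation of
the generators. The elements \(a,[c,d],[b^{-1},e^{-1}]\) form a basis
of a peripheral subgroup, as do their cyclic permutations.
\end{enumerate}

Fix \(i\le4\). By (L2) and (L3), the torus \(T_i\) lies in an equator,
and one of the two solid tori that it bounds there meets \(T_5\).
Deleting \(T_5\) opens the chain in this solid torus. It therefore has a
meridian disc \(D_i\) whose interior misses \(T_1\cup\dots\cup T_4\).

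Choose a neighbourhood \(\nu_i=S^1\times S^1\times D^2\) of \(T_i\).
The first factor is parallel to \(\partial D_i\), and the last is framed
by the normal to \(T_i\) in the equator and the normal to the equator.
Since \(D_i\) lies in the equator, its part outside \(\nu_i\) thickens
to a \(2\)-handle attached with the product framing. Let \(\mu_i\) be
the meridian of \(T_i\), and let \(\lambda_i\) be the first circle
factor of \(\partial\nu_i\).

\subsection{Absorbing an even twist}

\begin{lemma}[Even twists]\label{lem:even}
Let \(\nu=S^1\times S^1\times D^2\) lie in a \(4\)-manifold \(Z\).
Suppose that \(Z\) contains a \(2\)-handle \(D^2\times\Delta\) meeting
\(\nu\) exactly in \(S^1\times\Delta\), where \(\Delta\) is a disc in
\(S^1\times\partial D^2\). For even \(N\), removing \(\nu\) and regluing
it by \(g(z,w,u)=(u^Nz,w,u)\) gives a manifold diffeomorphic to \(Z\).
\end{lemma}

\begin{proof}
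The map \(g\) rotates the first factor by the function \(f(w,u)=u^N\)
on the torus \(S^1\times\partial D^2\). A homotopy of \(f\) gives an
isotopy of \(g\), so we may assume that \(f=1\) near \(\Delta\). Let
\(F\) be the closed complement of \(\Delta\) in that torus, and put
\(\Phi=\nu\cup(D^2\times\Delta)\). Then
\[
 \partial\Phi=(S^1\times F)\cup(D^2\times\partial F)
 =\partial(D^2\times F).
\]
The surgery amounts to regluing \(\Phi\) by \(g'(z,p)=(f(p)z,p)\).

This formula defines a diffeomorphism of \(\partial(D^2\times F)\) for
every smooth \(f\colon F\to S^1\), whatever its boundary values. The
class of \(f\) is \(N\) times the dual of a properly embedded arc
\(\delta\subset F\). Homotope \(f\) to equal \(1\) outside a band
\(\delta\times[0,1]\) and to wind \(N\) times across the band. Now
\(g'\) is supported in
\(\partial(D^2\times\delta)\times[0,1]\cong S^2\times[0,1]\), where it
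is given by a loop of \(N\) full rotations about an axis. This loop is
contractible in \(SO(3)\), since \(N\) is even. Thus \(g'\) is isotopic
to the identity.
\end{proof}

\subsection{The complement and its group}

We recall the \(2\pi\)-theorem in its higher-dimensional
form~\cite{Schroeder,Anderson}; see also~\cite{FujiwaraManning}. Fix
disjoint toral cusp neighbourhoods in a hyperbolic manifold of finite
volume. Fill some of them along primitive classes whose flat length
exceeds \(2\pi\). Then the filled manifold has a complete metric of
nonpositive curvature, which agrees with the hyperbolic metric outside
the filled regions.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let \(N\) be even and positive. For \(i=1,\dots,4\), perform the surgery
on \(T_i\) that makes \(\mu_i+N\lambda_i\) bound a disc. Each \(D_i\)
misses the other three surgery tori, so Lemma~\ref{lem:even} applies to
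the surgeries one after another. The resulting manifold is therefore
\(S^4\). The complement of \(T_5\) in it is a filling of four cusps of
\(S^4\setminus L\). For large \(N\) the \(2\pi\)-theorem gives the
required metric. The remaining cusp is locally convex, and hence
incompressible~\cite[Proposition~II.4.14]{BH}.

It remains to distinguish the groups \(G_N\) of these complements. The
curve \(\lambda_1\) bounds a disc missing \(T_1\cup\dots\cup T_4\), so
it becomes trivial when \(e=1\). Setting \(b=e=1\) and making \(a\)
central maps the group in (L4) onto \(\Z\times\langle c,d\rangle\), with
second factor free. There \(a\) and \([c,d]\) are independent. As
\(\lambda_1\) is primitive, it equals \([b^{-1},e^{-1}]^{\pm1}\). The
other three curves are identified in the same way. Hence \(G_N\) is
obtained from (L4) by adding
\[
 a=[b^{-1},e^{-1}]^{\pm N},\quad b=[d,e]^{\pm N},\quad
 c=[e,a]^{\pm N},\quad d=[e^{-1},c^{-1}]^{\pm N},
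\]
with signs independent of \(N\).

Consider a surjection from \(G_N\) to the dihedral group of order
\(2q\), where \(q>1\) is odd. The elements \(a,b,c,d\) lie in the
commutator subgroup, so they go to rotations, and \(e\) goes to a
reflection. Any such assignment satisfies the relators in (L4). The new
relations read
\[
 a=\pm2Nb,\quad b=\pm2Nd,\quad d=\pm2Nc,\quad c=\pm2Na
 \qquad\text{in }\Z/q .
\]
They have a solution generating \(\Z/q\) exactly when \(q\) divides
\(16N^4-\varepsilon\), for a fixed sign \(\varepsilon\). Thus \(G_N\)
determines \(N\).
\end{proof}

\section{Exteriors assembled from blocks}\label{sec:blocks}

\subsection{Blocks and cores}

From now on manifolds are compact and orientable, corners are rounded,
and homology is integral. Aspherical spaces are connected. To
\emph{kill} a loop or a connected subspace is to take the quotient of
the ambient fundamental group by the normal closure of its image.
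Whatever becomes trivial is said to \emph{die}.

We use two standard facts about finite connected graphs of spaces whose
vertex and edge spaces are aspherical and whose attaching maps are
\(\pi_1\)-injective~\cite{SW,Bass}.
\begin{enumerate}[label=(G\arabic*)]
\item The total space is aspherical, and every connected subgraph of
spaces is incompressible in it.
\item A map between two such graphs of spaces is \(\pi_1\)-injective
if it is locally injective on the underlying graphs,
\(\pi_1\)-injective on vertex spaces, and a homotopy equivalence on
edge spaces.
\end{enumerate}
The second fact holds because such a map takes reduced words to reduced
words.

A \emph{block} is an aspherical manifold whose boundary components are
aspherical and incompressible. By (G1), a connected manifold glued from
blocks along boundary components is a block. The product of a block
with a closed aspherical manifold is also a block. We write \(DU\) for
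the double of \(U\).

A \emph{core} in \(Z\) is a closed connected submanifold \(B\) with a
specified neighbourhood \(B\times D^2\) in the interior of \(Z\). Its
exterior contains the \emph{meridian} \(\pt\times\partial D^2\) and the
\emph{parallel} \(B\times\pt\). Killing the meridians in the exterior of
a disjoint family of cores gives \(\pi_1Z\). We call \((Z,B)\) an
\emph{aspherical pair} if the exterior of \(B\) is a block.

\subsection{Pushing hypersurfaces off the boundary}

\begin{lemma}[Pushing in]\label{lem:push}
Let \(V\) be an aspherical manifold. Suppose that disjoint closed
aspherical two-sided hypersurfaces \(S_j\subset\partial V\) cut
\(\partial V\) into aspherical pieces, and that these pieces and the
\(S_j\) are incompressible in \(V\). Push the \(S_j\) into the interior
to obtain cores. Their exterior \(Y\) is a block. It contains a copy of
\(V\) that includes the pieces of \(\partial V\) and, up to homotopy,
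the parallels of the cores. This copy and the meridians generate
\(\pi_1Y\).
\end{lemma}

\begin{proof}
Divide \(S^1\) into arcs \(J\) and \(J'\), and identify a bicollar of
\(S_j\) in \(\partial V\) with \(S_j\times J\). Then \(Y\) is obtained
from \(V\) by attaching each \(S_j\times S^1\times[0,1]\) along
\(S_j\times J\times\{0\}\). It deformation retracts to
\(V\cup\bigcup_j(S_j\times J')\). This is a graph of spaces with one
vertex and a loop for each \(j\), so it is aspherical.

The outer boundary of \(Y\) consists of the pieces of \(\partial V\),
joined by the edges \(S_j\times J'\). An inner boundary component
consists of the vertex space \(S_j\times J\) and the loop
\(S_j\times J'\). All these components are aspherical by (G1) and
incompressible by (G2). The remaining assertions follow from the
description of \(Y\).
\end{proof}

\subsection{Clasping along hypersurfaces}

Let \(F\) be a torus with an open disc removed, and let
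\(\alpha,\beta\subset F\) be simple closed curves crossing once. Thus
\(\partial F\) represents \([\alpha,\beta]\). Let \(A_\alpha,A_\beta\)
be annular neighbourhoods of the two curves. Their closed complements
\(P_\alpha,P_\beta\) are incompressible pairs of pants. Attach
\(2\)-handles to \(F\times[0,1]\) along \(A_\alpha\times\{0\}\) and
\(A_\beta\times\{1\}\). They cancel both \(1\)-handles and give a ball
\[
 \Omega\cong D^2\times[0,1]
 \quad\text{with side}\quad\partial F\times[0,1].
\]
The cocores of the two handles form a clasp in \(\Omega\).

\begin{lemma}[Clasping]\label{lem:clasp}
Let \(B\) be a closed manifold glued from at least two blocks \(U_v\)
along boundary components, with dual graph a tree. Then \(B\times D^2\)
contains disjoint cores \(DU_v\) whose exterior \(Q\) is a block. In
\(Q\), each half of the parallel of \(DU_v\) is homotopic to
\(U_v\subset B\times\pt\). Killing the meridian of any \(DU_v\) kills
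the meridian of \(B\).
\end{lemma}

\begin{proof}
Colour the vertices of the tree alternately black and white, and let
\(S\) be the union of the gluing hypersurfaces. Put
\[
 Q=\bigcup_{v\ \mathrm{black}}(U_v\times P_\alpha)\ \cup\
 (S\times F\times[0,1])\ \cup
 \bigcup_{v\ \mathrm{white}}(U_v\times P_\beta),
\]
glued along \(S\times P_\alpha\times\{0\}\) and
\(S\times P_\beta\times\{1\}\). One boundary component is
\(B\times\partial F\). Each black vertex contributes another,
\[
 (U_v\times\partial A_\alpha)\cup(\partial U_v\times A_\alpha)
 =DU_v\times\alpha ,
\]
and each white vertex contributes \(DU_v\times\beta\). Attaching
\(DU_v\times D^2\) to these components caps each pair of pants to a disc
and enlarges \(F\times[0,1]\) to \(\Omega\). The result is
\(B\times D^2\).

By (G1), \(Q\) is aspherical. The natural map \(Q\to B\times F\) shows
that \(B\times\partial F\) is incompressible. For black \(v\), the
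subgraph of spaces formed by \(v\) and its adjacent copies of
\(F\times[0,1]\) retracts to
\((U_v\times P_\alpha)\cup(\partial U_v\times A_\alpha)\). Regard this
as a graph of spaces with one vertex and a loop for each component of
\(\partial U_v\). The boundary component \(DU_v\times\alpha\) has two
vertex spaces, each a copy of \(U_v\times\alpha\), and the same edge
spaces. It is incompressible by (G2). White vertices are treated in the
same way.

The assertion about parallels holds because a pair of pants is
connected. Finally, at any edge of the tree the two adjacent meridians
are \(\alpha\) and \(\beta\), and the meridian of \(B\) is their
commutator.
\end{proof}

\section{Fibred fillings and their integral monodromy}\label{sec:fill}

\subsection{The unimodularity condition}

A \emph{filling} of a closed aspherical manifold \(B\) is a block \(E\)
with \(\partial E=B\times S^1\) and the following two properties.
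\begin{enumerate}[label=(F\arabic*)]
\item Some map \(E\to B\times D^2\), equal to the identity on the
boundary, is an isomorphism on homology.
\item Killing the parallel \(B\times\pt\) kills \(\pi_1E\).
\end{enumerate}
We then call \(B\) \emph{fillable}, and call \(\pt\times S^1\) the
meridian of \(E\). If \(N\) is closed and aspherical, then \(E\times N\)
is a filling of \(B\times N\). To \emph{fill} a core of \(Z\) is to
replace \(B\times D^2\) by \(E\). By (F1) and the Mayer--Vietoris
sequence, the new manifold maps to \(Z\) by a homology isomorphism.

\begin{lemma}[Fibred fillings]\label{lem:fibred}
Let \(\Lambda\) be the fibre of a nontrivial fibred knot in \(S^3\).
Let \(\varphi\) be its monodromy, equal to the identity near
\(\partial\Lambda\), and let \(A\) be the action of \(\varphi\) on
\(H_1(\Lambda)\). Let \(B\) be the mapping torus of an
orientation-preserving diffeomorphism \(\psi\) of a closed aspherical
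manifold \(N\), with \(\psi^m=\mathrm{id}\). If
\begin{equation}\label{eq:unimodular}
 \det(A^m-I)=\pm1,
\end{equation}
then the mapping torus \(E\) of \(\psi\times\varphi\) on
\(N\times\Lambda\) is a filling of \(B\). Its meridian dies when one
kills any loop in the parallel that has degree one over the base circle.
\end{lemma}

\begin{proof}
The manifold \(E\) is a block with boundary \(B\times\partial\Lambda\).
Collapsing the complement of a small collar of \(\partial\Lambda\)
gives a \(\varphi\)-invariant map \(\Lambda\to D^2\), and hence a map
\(E\to B\times D^2\). On
\[
 H_*(N\times\Lambda,N\times\pt)=H_{*-1}(N)\otimes H_1(\Lambda)
\]
the monodromy acts as \(M=\psi_*\otimes A\). The operator
\(M^m-I=I\otimes(A^m-I)\) is invertible by \eqref{eq:unimodular}, so its
factor \(M-I\) is invertible. The Wang sequence gives
\(H_*(E,B\times\pt)=0\), which proves (F1).

We have \(\pi_1E=(\pi_1N\times\pi_1\Lambda)\rtimes\Z\). An element of
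\(\pi_1B\) of degree one acts on \(\pi_1\Lambda\) by \(\varphi_*\).
Killing it imposes the relations \(g=\varphi_*(g)\), which reduce
\(\pi_1\Lambda\) to \(\pi_1S^3=1\). Since
\(\pi_1E/\pi_1\Lambda=\pi_1B\), both remaining assertions follow.
\end{proof}

We need two instances of the lemma. The trefoil has fibre \(F\) and
\[
 A=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\qquad\det(A-I)=1.
\]
Taking \(N\) to be a point, we see that its exterior \(X\) is a filling
of \(S^1\). Consequently every closed aspherical manifold with a circle
factor is fillable. For the \((5,7)\) torus knot, both \(A\) and \(A^6\)
have the cyclotomic polynomial \(\Phi_{35}\) as characteristic
polynomial. Since \(\Phi_{35}(1)=1\), condition \eqref{eq:unimodular}
holds with \(m=6\).

\subsection{Fillings of manifolds that do not fibre}

Let \(P\) be a pair of pants. A \emph{tree manifold} is a closed
\(3\)-manifold glued from copies of \(X\) and \(S^1\times P\) along
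boundary tori, with dual graph a tree.

\begin{lemma}\label{lem:fillable}
The following manifolds \(B\) are fillable.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Tree manifolds.
\item Unions \(U_1\cup_SU_2\) of two blocks along their common
connected boundary \(S\), provided that \(DU_1\) and \(DU_2\) are
fillable.
\end{enumerate}
\end{lemma}

\begin{proof}
In either case, the double of each piece \(U_v\) has a filling \(E_v\)
whose meridian dies when both halves of the parallel are killed. In
case (b) the two halves generate \(\pi_1(DU_v)\), so any filling will
do. In case (a), \(U_v\) is the mapping torus of a diffeomorphism of a
connected surface, of order dividing six. Hence so is \(DU_v\), and each
half contains a loop of degree one. Use Lemma~\ref{lem:fibred} with the
\((5,7)\) torus knot.

Fill the cores of Lemma~\ref{lem:clasp} with the \(E_v\). This gives a
block satisfying (F1). Killing the parallel of \(B\) kills both halves
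of the parallel of each \(DU_v\), and therefore all the meridians of
these cores. The image of \(\pi_1Q\) then factors through
\(\pi_1(B\times D^2)\), so it is trivial. Each \(E_v\) now dies by (F2).
\end{proof}

\section{Killing the fundamental group with one meridian}\label{sec:kill}

\subsection{Switches}

Let \(E\) be a filling of \(B\). Attach a copy of \(E\) to each of the
two components of \(B\times\partial A_\alpha\) in \(B\times P_\alpha\).
The result
\[
 E^{\#}=E\cup(B\times P_\alpha)\cup E
\]
is again a filling of \(B\), with boundary \(B\times\partial F\).

A \emph{switch} of a closed aspherical manifold \(N\) is a decomposition
\(N=N_0\cup E^{\#}\) in which \(N_0\) is a block. We denote the switch
by the meridian \(\mu\) of \(E^{\#}\). A finite family of switches is
\emph{compatible} if each of their meridians is freely homotopic to a
loop lying in all the corresponding blocks \(N_0\). A switch of \(N\)
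gives a switch of \(N\times N'\) for any closed aspherical \(N'\).
Compatible families in the two factors together form a compatible
family in the product.

A \emph{homology cylinder} over \(N\) is a cobordism from \(N\) to \(N\)
whose two end inclusions induce the same isomorphism on homology.
Inserting one along a separating hypersurface leaves the maps in the
Mayer--Vietoris sequence unchanged. This operation therefore preserves
acyclic manifolds and homology spheres.

\begin{lemma}[Closing a switch]\label{lem:switch}
Let \(N=N_0\cup E^{\#}\) be a switch, where \(E\) fills \(B\), and let
\(\mu\) be its meridian. There is a homology cylinder \(\Pi\) over
\(N\), containing a core \(B\times S^1\) with exterior \(\Pi^\circ\),
such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\Pi^\circ\) is a block and contains a product \(N_0\times I\)
joining its two ends;
\item \(\mu\) is null-homotopic in \(\Pi\);
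\item killing either end of \(\Pi^\circ\) kills the other end and the
parallel of the core, and leaves a group generated by the meridian of
the core.
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(N_2=N_0\cup(B\times F)\) and \(N_1=N_0\cup(B\times P_\beta)\).
Form
\[
 H=(N_2\times[0,1])\cup(E\times[-1,1])
\]
by identifying \(\partial E\times[-1,1]\) with
\(B\times A_\alpha\times\{0\}\). This is a cobordism from \(N\) to
\(N_2\), homotopy equivalent to \(N_2\cup_{B\times\alpha}E\). By (G1) it
is aspherical and \(N_2\) is incompressible in it. It is also homotopy
equivalent to a graph of spaces with vertex spaces
\(N_0\cup(B\times P_\alpha)\) and \(E\), joined by two edges. The end
\(N\) has the same two edges, leading to two separate copies of \(E\).
So \(N\) is incompressible by (G2), and \(H\) is a block.

Double \(H\) along \(N_2\), and let \(\Pi^\circ\) be the exterior of
\(B\times\beta\subset N_2\) in this double. Cutting \(N_2\) along
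\(B\times\beta\) gives \(N_1\), which is incompressible in \(N_2\) by
(G1). We may push \(B\times\beta\) into one copy of \(H\), so
Lemma~\ref{lem:push} shows that \(\Pi^\circ\) is a block. This proves
(a).

Equivalently, \(\Pi^\circ\) consists of two copies of \(H\) glued along
\(N_1\). Its inner boundary is \(B\times S^1\times\beta\), where \(S^1\)
is the double of the arc \(\alpha\cap A_\beta\). Let \(\Pi\) be obtained
by attaching \(B\times S^1\times D^2\), with \(\partial D^2=\beta\).
Since \(\mu=[\alpha,\beta]\), assertion (b) holds.

Apply (F1) to both copies of \(E\times[-1,1]\). This maps \(\Pi\), by a
homology isomorphism, to the double of
\[
 (N_0\times[0,1])\cup(B\times\Omega)\cong\overline N\times[0,1],
 \qquad \overline N=N_0\cup(B\times D^2),
\]
along one end. On both ends of \(\Pi\) the map restricts to the same
homology isomorphism \(N\to\overline N\). Hence \(\Pi\) is a homology
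cylinder.

Finally, kill one end of \(\Pi^\circ\). Then \(N_0\) and \(B\) die. By
(F2), so does \(E\) in each copy of \(H\), and with it the curve
\(\alpha\). Each copy of \(\pi_1H\) is now generated by \(\beta\), and
the two copies of \(\beta\) agree. The other end is generated by
conjugates of the groups already killed. The circle factor of the core
is the product of one copy of \(\alpha\) with the inverse of the other.
This proves (c).
\end{proof}

\subsection{Closing several switches at once}

\begin{proposition}\label{prop:kill}
Let \((Z,N)\) be an aspherical pair, with \(Z\) acyclic or a homology
sphere. Suppose that a compatible family of switches of \(N\) normally
generates \(\pi_1Z\). Then a block can be inserted between the exterior
and \(N\times D^2\) to give an aspherical pair \((Z',N)\), where \(Z'\)
is simply connected and has the homology of \(Z\). In the new exterior,
killing the old parallel of \(N\) kills the new one.
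\end{proposition}

\begin{proof}
Let \(\mu_1,\dots,\mu_r\) be the switches, and let \(\Pi_i\) be the
cylinders of Lemma~\ref{lem:switch}, with cores \(B_i'\). Write
\(\theta\) for the circle factor of \(\Pi_i\times S^1\). Fill the core
\(B_i'\times\theta\) with \(B_i'\times X\), where \(X\) is the filling
of the circle \(\theta\). The result \(R_i\) is a block and a homology
cylinder over \(N\times S^1\). Insert \(R_1,\dots,R_r\) in order between
the exterior \(Y\) and \(N\times D^2\), matching \(\theta\) with the
meridian of \(N\). The new exterior is a block, and the homology is
unchanged.

In \(\pi_1Z'\) the loop \(\theta\) is trivial. By (F2) each copy of
\(X\) dies, and hence so does the meridian of each \(B_i'\). Thus
\(\pi_1Y\to\pi_1Z'\) factors through \(\pi_1Z\), and
\(\pi_1\Pi_i^\circ\to\pi_1Z'\) factors through \(\pi_1\Pi_i\). By
compatibility and Lemma~\ref{lem:switch}(a), the loop \(\mu_i\) on the
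boundary of \(Y\) can be moved through
\(\Pi_1^\circ,\dots,\Pi_{i-1}^\circ\) to the same loop in \(\Pi_i\). It
is trivial there. The image of \(\pi_1Z\) is therefore trivial.
Lemma~\ref{lem:switch}(c) now kills \(R_1,\dots,R_r\) in turn, and then
\(N\times D^2\). The last assertion also follows from
Lemma~\ref{lem:switch}(c).
\end{proof}

\subsection{Replacing the core by a torus}

Define \emph{layered} manifolds by induction on dimension. A closed
manifold is layered if it is a torus, or if it is the union of two
blocks along a common connected boundary that is itself layered. A
product of layered manifolds is layered, as one sees by splitting one
factor at a time.

\begin{proposition}\label{prop:torus}
Let \((Z,N)\) be an aspherical pair, with \(Z\) a homotopy
\(n\)-sphere. Suppose that \(N=U_1\cup_SU_2\), where \(U_1,U_2\) are
blocks with fillable doubles and \(S\) is connected and layered. Then
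there is an aspherical pair \((Z',T^{n-2})\) with \(Z'\) a homotopy
\(n\)-sphere.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:clasp} to the three blocks \(U_1\), \(S\times I\)
and \(U_2\). This places cores \(DU_1\), \(S\times S^1\) and \(DU_2\) in
\(N\times D^2\). Fill the first and last. We obtain an aspherical pair
\((Z_1,S\times S^1)\), and \(Z_1\) is a homology sphere.

The meridian of \(S\times S^1\) is trivial in \(\pi_1Z_1\). By
Lemma~\ref{lem:clasp}, so is the meridian of \(N\). The group of the old
exterior thus maps to \(\pi_1Z_1\) through \(\pi_1Z=1\), and the
parallel of \(N\) dies. Since \(S\) is connected, the parallels of
\(DU_1\) and \(DU_2\) die, and their fillings die by (F2). All three
meridians in \(Q\) are now trivial, so \(Q\) dies as well. Hence \(Z_1\)
is simply connected.

Suppose now that the core is \(S\times T^j\), with \(j\ge1\) and \(S\)
layered. If \(S\) is a torus we are done. Otherwise write
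\(S=U_1'\cup_{S'}U_2'\). The doubles of \(U_i'\times T^j\) have a circle
factor, so they are fillable. The preceding argument replaces the core
by \(S'\times T^{j+1}\). The dimension of \(S\) drops at each step, so
the process ends at a torus.
\end{proof}

\section{Contractible models and proof of the theorem}\label{sec:proof}

\subsection{An acyclic block of dimension four}

\begin{lemma}\label{lem:base}
There is an acyclic \(4\)-dimensional block \(W_0\) whose boundary
\(\Sigma\) is a tree manifold, and a switch of \(\Sigma\) that normally
generates \(\pi_1W_0\).
\end{lemma}

\begin{proof}
Denote the boundary circles of the two factors of \(P\times P\) by
\(x_0,x_1,x_2\) and \(y_0,y_1,y_2\). The boundary of \(P\times P\)
consists of six copies of \(S^1\times P\), joined along the nine tori
\(x_i\times y_j\). Let \(K=X^{\#}\), a filling of the circle. Attach
four copies of \(K\times I\), along \(\partial K\times I\), to bicollars
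of four of these tori according to the table
\[
\begin{array}{c|cccc}
 \text{torus}&x_1\times y_1&x_2\times y_1&x_2\times y_2&x_1\times y_2\\
 \hline
 \text{parallel of }K&y_1&x_2&y_2&x_1\\
 \text{meridian of }K&x_1&y_1&x_2&y_2
\end{array}
\]
The resulting manifold \(V\) is aspherical by (G1).

By (F1), the only nonzero groups \(H_*(K,\partial K)\) are copies of
\(\Z\) in degrees two and three. Their generators have as boundaries the
meridian and the boundary torus. The four meridians form a basis of
\(H_1(P\times P)\), and the four tori form a basis of
\(H_2(P\times P)\). The exact sequence of \((V,P\times P)\) shows that
\(V\) is acyclic.

The boundary \(\Sigma=\partial V\) consists of the six copies of
\(S^1\times P\) and eight copies of \(K\), all incompressible in \(V\).
Its dual graph is obtained from the complete bipartite graph
\(K_{3,3}\) by deleting the edges of a \(4\)-cycle and adding eight
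leaves. This is a tree with thirteen edges. Since
\(K=X\cup(S^1\times P)\cup X\), the manifold \(\Sigma\) is a tree
manifold. Push in the thirteen tori by Lemma~\ref{lem:push}, and fill
them. This gives an acyclic block \(W_0\) with boundary \(\Sigma\).

Either end of the first copy of \(K\times I\) is a switch of \(\Sigma\)
with meridian \(x_1\). Kill \(x_1\). By (F2) the fourth copy of \(K\)
dies, and with it \(y_2\). Then the third copy and \(x_2\) die, then the
second copy and \(y_1\), and finally the first copy. Thus \(V\) dies.
The thirteen fillings then die by (F2), and \(\pi_1W_0\) becomes
trivial.
\end{proof}

\subsection{Products and their corners}

Suppose that \((C,B)\) is an aspherical pair with \(C\) contractible,
and fill \(B\) to obtain an acyclic block \(W\). We shall use the
following observation:
\begin{equation}\label{eq:weight}
 \text{both the meridian and the parallel of \(B\) normally generate
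 \(\pi_1W\).}
\end{equation}
Indeed, killing the meridian kills the exterior, because \(C\) is simply
connected. It therefore kills the parallel, and then the filling by
(F2). Killing the parallel kills the filling, and hence the meridian.

\begin{proposition}\label{prop:models}
For each \(k\ge1\) there are an aspherical pair \((C_k,B_k)\), with
\(C_k\) contractible of dimension \(4k\), and a filling \(E_k\) of
\(B_k\), with the following properties. Let \(W_k\) be obtained from
\(C_k\) by filling \(B_k\) with \(E_k^{\#}\), and put
\(\Sigma_k=\partial C_k=\partial W_k\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item A compatible family of switches of \(\Sigma_k\) normally generates
\(\pi_1W_k\).
\item We have \(B_1=T^2\) and \(\Sigma_1=\Sigma\), and
\[
 B_{k+1}=\Sigma\times\Sigma_k,\qquad
 \Sigma_{k+1}=(\Sigma\times W_k)\cup(W_1\times\Sigma_k).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
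Apply Lemma~\ref{lem:switch} to the switch \(x_1\) of
Lemma~\ref{lem:base}, and put \(C_1=W_0\cup\Pi\). This manifold is
acyclic, and its core \(B_1=T^2\) has a block as exterior. The loop
\(x_1\) is trivial in \(\Pi\), so \(W_0\) dies in \(C_1\). Then \(\Pi\)
dies by Lemma~\ref{lem:switch}(c), and \(C_1\) is contractible. Choose
any filling \(E_1\) of \(T^2\). The copies of \(x_1\) on the two ends of
\(\Pi^\circ\) are freely homotopic. Killing them in \(W_1\) kills
\(W_0\), and hence the parallel of \(B_1\). Now \eqref{eq:weight} gives
(a).

For the inductive step consider \(V=W_1\times W_k\), which is acyclic
and aspherical. Its corner \(\Sigma\times\Sigma_k\) cuts
\(\partial V=\Sigma_{k+1}\) into two incompressible pieces. Pushing in
the corner gives an aspherical pair, by Lemma~\ref{lem:push}. The
switches of \(\Sigma\) and \(\Sigma_k\) form a compatible family in
\(\Sigma\times\Sigma_k\), and they normally generate
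\(\pi_1V=\pi_1W_1\times\pi_1W_k\). Proposition~\ref{prop:kill} yields
\((C_{k+1},B_{k+1})\). The core \(B_{k+1}\) is fillable because
\(\Sigma\) is, by Lemma~\ref{lem:fillable}(a).

The manifold \(\Sigma_{k+1}\) contains the disjoint submanifolds
\(E_1^{\#}\times\Sigma_k\) and \(\Sigma\times E_k^{\#}\). The complement
of either one is a union of two blocks along \(\Sigma\times\Sigma_k\).
They therefore define two compatible switches, whose meridians are those
of \(B_1\) and \(B_k\). By \eqref{eq:weight}, killing these meridians
kills the copy of \(V\) in \(W_{k+1}\) provided by
Lemma~\ref{lem:push}. This kills the old parallel of the corner, and
hence the parallel of \(B_{k+1}\), by the last assertion of
Proposition~\ref{prop:kill}. One more use of \eqref{eq:weight} proves
(a).
\end{proof}

\begin{lemma}\label{lem:split}
All \(\Sigma_k\) and \(B_k\) are layered. Each of \(\Sigma_k\),
\(\Sigma\times\Sigma_k\) and \(\Sigma\times B_k\) has a decomposition
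\(U_1\cup_SU_2\) as required in Proposition~\ref{prop:torus}.
\end{lemma}

\begin{proof}
Cut \(\Sigma\) along one of the tori in its tree decomposition. The
doubles of the two sides are tree manifolds, and hence fillable. Thus
\(\Sigma\) is layered and has the required decomposition, and so does
its product with any layered manifold. Proposition~\ref{prop:models}(b)
now shows inductively that all \(\Sigma_k\) and \(B_k\) are layered.

It remains to decompose \(\Sigma_{k+1}\). The two pieces in
Proposition~\ref{prop:models}(b) meet along the layered manifold
\(\Sigma\times\Sigma_k\). Their doubles are \(\Sigma\times DW_k\) and
\(DW_1\times\Sigma_k\). If \(\Sigma_k\) is fillable then so are both
doubles, and \(\Sigma_{k+1}\) is fillable by
Lemma~\ref{lem:fillable}(b). Induction completes the proof.
\end{proof}

\subsection{The ambient sphere and standardness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
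For \(n=3\) take the trefoil. For \(n=4\) use Theorem~\ref{thm:four} and
the Cartan--Hadamard theorem. For \(n\ge5\) we first find an aspherical
pair \((Z,N)\) with \(Z\) a homotopy \(n\)-sphere.

If \(n=4k\) with \(k\ge2\), take
\[
 Z=C_k\cup_{\Sigma_k}W_k,\qquad N=B_k=\Sigma\times\Sigma_{k-1}.
\]
The exterior is a union of two blocks. The manifold \(Z\) is a homology
sphere, and it is simply connected by
Proposition~\ref{prop:models}(a).

If \(n=4k+1\), start with
\[
 \partial(W_k\times D^2)=(W_k\times S^1)\cup(\Sigma_k\times D^2),
 \qquad N=\Sigma_k .
\]
This is a homology sphere, since it bounds an acyclic manifold. The
exterior of \(N\) is the block \(W_k\times S^1\). The fundamental group
is \(\pi_1W_k\), which is normally generated by compatible switches of
\(N\). Proposition~\ref{prop:kill} gives the required pair.

If \(n=4k+3\), start with the homology sphere
\[
 \partial(W_1\times C_k)=(\Sigma\times C_k)\cup(W_1\times\Sigma_k),
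 \qquad N=\Sigma\times B_k .
\]
The exterior of \(N\) is again a union of two blocks. Since \(C_k\) is
contractible, the fundamental group is \(\pi_1W_1\). It is normally
generated by the switch of \(N\) that comes from \(\Sigma\).
Proposition~\ref{prop:kill} applies once more.

In each case Lemma~\ref{lem:split} and Proposition~\ref{prop:torus}
replace the core by \(T^{n-2}\). We obtain a homotopy sphere
\(Z=Y\cup(T^{n-2}\times D^2)\) in which \(Y\) is a block. Since
\(n\ge5\), the manifold \(Z\#(-Z)\) is diffeomorphic to
\(S^n\)~\cite{KM,Smale}. Form this connected sum at an interior point of
\(Y\). A ball in \(Y\) is then replaced by a contractible manifold, so
the homotopy type of \((Y,\partial Y)\) is unchanged. This gives
\eqref{eq:goal}, with \(\partial Y\) incompressible.
\end{proof}

\section{The cited components}\label{sec:cited}

The proofs involve no machine computation. Theorem~\ref{thm:four} uses
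properties (L1)--(L4) of Ivan\v si\'c's link and the \(2\pi\)-theorem.
The ambient \(4\)-sphere is recognized by the isotopy in
Lemma~\ref{lem:even}, so no classification theorem for
\(4\)-manifolds is needed.

The cases \(n\ge5\) are independent of Section~\ref{sec:four}. They use
the normal form theorem for graphs of groups, the monodromies of two
torus knots, and the \(h\)-cobordism theorem. The pair
\((C_1\cup W_1,B_1)\) gives a second four-dimensional example, but we
have identified its ambient manifold only as a homotopy sphere. This is
why dimension four is treated separately.

\section{Further geometric questions}\label{sec:open}

The first dimension left open is six. By Corollary~\ref{cor:links}, an
example there with incompressible boundary would give a closed
aspherical \(6\)-manifold of positive Euler characteristic.

The groups in Theorem~\ref{thm:four} come from Dehn fillings in
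dimension four, whose metrics contain flat core tori. The construction
therefore does not answer Martelli's question whether a single torus can
have hyperbolic complement~\cite[Problem~1]{Martelli}. For \(n\ge5\) we
do not know whether the complement of a knotted \((n-2)\)-torus can
carry a complete nonpositively curved metric of finite volume.

It would also be useful to draw the tori of Theorem~\ref{thm:four}. The
discs \(D_i\) meet the fifth torus, and a diagram could be obtained by
following that torus through the four diffeomorphisms supplied by
Lemma~\ref{lem:even}.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Anderson} M.~T. Anderson, Dehn filling and Einstein metrics in
higher dimensions, \emph{J. Differential Geom.} 73 (2006), 219--261.
\bibitem{Bass} H.~Bass, Covering theory for graphs of groups,
\emph{J. Pure Appl. Algebra} 89 (1993), 3--47.
\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of
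Non-Positive Curvature}, Springer, 1999.
\bibitem{CS} S.~E. Cappell and J.~L. Shaneson, There exist inequivalent
knots with the same complement, \emph{Ann. of Math.} 103 (1976),
349--353.
\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz, Hyperbolization of
polyhedra, \emph{J. Differential Geom.} 34 (1991), 347--388.
\bibitem{DV} E.~Dyer and A.~T. Vasquez, The sphericity of higher
dimensional knots, \emph{Canad. J. Math.} 25 (1973), 1132--1136.
\bibitem{FM} V.~Faber and M.~Murphy, PL standardness of the
four-pentachoron census sphere \(Q\), arXiv:2610.27283.
\bibitem{FS98} R.~Fintushel and R.~J. Stern, Knots, links, and
\(4\)-manifolds, \emph{Invent. Math.} 134 (1998), 363--400.
\bibitem{FS11} R.~Fintushel and R.~J. Stern, Pinwheels and
nullhomologous surgery on \(4\)-manifolds with \(b^+=1\),
\emph{Algebr. Geom. Topol.} 11 (2011), 1649--1699.
\bibitem{FujiwaraManning} K.~Fujiwara and J.~F. Manning, CAT(0) and
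CAT(\(-1\)) fillings of hyperbolic manifolds,
\emph{J. Differential Geom.} 85 (2010), 229--269.
\bibitem{Gompf} R.~E. Gompf, More Cappell--Shaneson spheres are
standard, \emph{Algebr. Geom. Topol.} 10 (2010), 1665--1681.
\bibitem{Iv04} D.~Ivan\v si\'c, Hyperbolic structure on a complement of
tori in the \(4\)-sphere, \emph{Adv. Geom.} 4 (2004), 119--139.
\bibitem{Iv12} D.~Ivan\v si\'c, A topological \(4\)-sphere that is
standard, \emph{Adv. Geom.} 12 (2012), 461--482.
\bibitem{IRT} D.~Ivan\v si\'c, J.~G. Ratcliffe and S.~T. Tschantz,
Complements of tori and Klein bottles in the \(4\)-sphere that have
hyperbolic structure, \emph{Algebr. Geom. Topol.} 5 (2005), 999--1026.
\bibitem{Iwase} Z.~Iwase, Dehn surgery along a torus \(T^2\)-knot.~II,
\emph{Japan. J. Math.} 16 (1990), 171--196.
\bibitem{KM} M.~A. Kervaire and J.~W. Milnor, Groups of homotopy
spheres.~I, \emph{Ann. of Math.} 77 (1963), 504--537.
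\bibitem{Lueck} W.~L\"uck, Survey on aspherical manifolds,
arXiv:0902.2480.
\bibitem{Luo} F.~Luo, The existence of \(K(\pi,1)\) \(4\)-manifolds
which are rational homology \(4\)-spheres,
\emph{Proc. Amer. Math. Soc.} 104 (1988), 1315--1321.
\bibitem{Martelli} B.~Martelli, Five tori in \(S^4\), arXiv:2401.03460.
\bibitem{Papa} C.~D. Papakyriakopoulos, On Dehn's lemma and the
asphericity of knots, \emph{Ann. of Math.} 66 (1957), 1--26.
\bibitem{RT} J.~G. Ratcliffe and S.~T. Tschantz, Some examples of
aspherical \(4\)-manifolds that are homology \(4\)-spheres,
\emph{Topology} 44 (2005), 341--350.
\bibitem{Schroeder} V.~Schroeder, A cusp closing theorem,
\emph{Proc. Amer. Math. Soc.} 106 (1989), 797--802.
\bibitem{SW} P.~Scott and C.~T.~C. Wall, Topological methods in group
theory, in \emph{Homological Group Theory}, Cambridge University Press,
1979, 137--203.
\bibitem{Smale} S.~Smale, On the structure of manifolds,
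\emph{Amer. J. Math.} 84 (1962), 387--399.
\end{thebibliography}
}

\end{document}
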